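\documentclass{amsart}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Linearization of $q$-Charlier Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of de M\'edicis, Stanton and White for the
linearization coefficients of the Al-Salam--Carlitz $q$-Charlier polynomials.
It uses only the three-term recurrence, the product rule for a difference
operator, and the finite $q$-binomial theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Charlier polynomials $C_n^a(x)$ \cite{5} are lowered by the forward
difference operator:
\[
C_n^a(x+1)-C_n^a(x)=nC_{n-1}^a(x). \tag{1.1}
\]
In this note we use a $q$-version of (1.1) to linearize products of the
$q$-Charlier polynomials of de M\'edicis, Stanton and White \cite{6}. Up to an
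affine change of variable, these are the polynomials of Al-Salam and Carlitz
\cite{1}. They differ from the $q$-Charlier polynomials of \cite{11}.

The result we prove (Theorem 3) is the main theorem of \cite{6}. It writes the
integral of a product of three $q$-Charlier polynomials as a double sum. Our
method is to replace one of the three factors by the generating function
$G(t)$. The difference operator multiplies $G(t)$ by $t$, and the shift in $x$
produced by the product rule can be traded for the shift $t\to qt$. The integral
then becomes a single sum of products, and its coefficients are the double sums
of Theorem 3, term for term. No explicit measure, integral evaluation or
hypergeometric transformation is needed. The proof is algebraic, and does not
produce an involution.

The proof in \cite{6} applies five sign-reversing involutions in succession and
then counts the fixed points. Its authors point out that the formula is
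equivalent to one of Al-Salam and Verma, which we know only through this
attribution. They also indicate an analytic route to the generating function of
the integrals, by way of the measure and a ${}_3\phi_2$ transformation. The
shortest earlier derivation of such a formula that we know is due to Kasraoui,
Stanton and Zeng \cite[Theorem 1]{10}, for the more general Al-Salam--Chihara
polynomials. It extracts coefficients from a ${}_3\phi_2$ evaluation of Ismail,
Stanton and Viennot \cite[Theorem 3.5]{9}, which rests on the Askey--Wilson
integral. A limiting case is a double sum for our integral, but its terms are
not those of Theorem 3, so a transformation is still required.

Our tools are not new. Lowering operators were applied to the linearization of
Sheffer polynomials by Ben Cheikh and Chaggara \cite{3}, and Rodrigues formulas
with summation by parts to that of $q$-polynomials by \'Alvarez-Nodarse,
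Arves\'u and Y\'a\~nez \cite{2}. Ismail, Koelink and Rom\'an \cite{8},
extending work of Burchnall, insert an exponential function into a Leibniz rule
in order to study modified weights. Multiplying a weight by a generating
function is the bootstrapping idea of Berg and Ismail \cite{4}. Our contribution
is to combine these ideas so that they give Theorem 3 directly.

Two properties of the generating function are derived in \S2. In \S3 we recall
the orthogonality relation and state Theorem 3. The single sum is found in \S4.
In \S5 we take its coefficients, which completes the proof, and we recover the
corollaries of \cite{6}.

Throughout, $a$ and $q$ are indeterminates, and all series are formal power
series in $t$ with coefficients in $\mathbb Q(a,q)[x]$. Operators on polynomials
in $x$ act on such series coefficientwise. We write
\[
[n]_q=\frac{1-q^n}{1-q},\qquad [n]!_q=[1]_q[2]_q\cdots[n]_q,\qquad
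\qb{n}{k}=\frac{[n]!_q}{[k]!_q\,[n-k]!_q},
\]
the last being $0$ unless $0\le k\le n$.

\section{The $q$-Charlier polynomials and their generating function}

The polynomials $C_n=C_n(x,a;q)$ are determined by $C_{-1}=0$, $C_0=1$ and
\[
C_{n+1}=(x-aq^n-[n]_q)\,C_n-aq^{n-1}[n]_q\,C_{n-1}. \tag{2.1}
\]
Put
\[
b=a(q-1),\qquad y=1+(q-1)x,\qquad G(t)=\sum_{n\ge0}C_n\frac{t^n}{[n]!_q}.
\]
Let $E$ be the substitution $x\to1+qx$, that is, $y\to qy$, and let
\[
\Delta f=\frac{Ef-f}{y}.
\]
This operator maps polynomials to polynomials, and at $q=1$ it is the forward
difference. Since $E(fg)=Ef\cdot Eg$, it obeys the product rule
\[
\Delta(fg)=f\cdot\Delta g+\Delta f\cdot Eg. \tag{2.2}
\]

The next lemma can be read off from the classical infinite product for $G(t)$
\cite{1}. We prove it from (2.1).

\begin{lemma}
The generating function satisfies
\[
\Delta G(t)=t\,G(t)\qquad\text{and}\qquad EG(t)=(1+t)(1+bt)\,G(qt).
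\]
\end{lemma}

\begin{proof}
After multiplication by $q-1$, the recurrence (2.1) reads
\[
yC_n=(q-1)C_{n+1}+(1+b)q^nC_n+bq^{n-1}[n]_qC_{n-1}.
\]
Multiply by $t^{n+1}/[n]!_q$ and sum over $n\ge0$. This gives
\[
ytG(t)=\bigl(G(qt)-G(t)\bigr)+(1+b)tG(qt)+bt^2G(qt),
\]
or
\[
(1+yt)\,G(t)=(1+t)(1+bt)\,G(qt). \tag{2.3}
\]
By (2.3), both $F(t)=EG(t)$ and $F(t)=(1+yt)G(t)$ satisfy
\[
(1+qyt)\,F(t)=(1+t)(1+bt)\,F(qt),\qquad F(0)=1.
\]
These conditions determine the coefficients of $F$ recursively, so
$EG(t)=(1+yt)G(t)$. This is the first assertion, and (2.3) turns it into the
second.
\end{proof}

Comparing coefficients in the first assertion, we obtain the $q$-version of
(1.1):
\[
\Delta C_n=[n]_q\,C_{n-1}. \tag{2.4}
\]

\section{The orthogonality relation and the linearization coefficients}

Let $L_q$ be the linear functional defined by $L_q(C_n)=\delta_{n,0}$.
Integration against any orthogonality measure of total mass $1$ has this
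property, so this is the functional of \cite{6}. By (2.1) and induction on $k$,
we have $L_q(x^kC_n)=0$ for $k<n$, and then
$L_q(x^nC_n)=aq^{n-1}[n]_q\,L_q(x^{n-1}C_{n-1})$. As $C_n$ is monic, the usual
orthogonality relation follows:
\[
L_q(C_mC_n)=a^nq^{\binom n2}[n]!_q\,\delta_{m,n}. \tag{3.1}
\]
In particular,
\[
L_q\bigl(C_n\,G(t)\bigr)=a^nq^{\binom n2}t^n. \tag{3.2}
\]
The relation (3.1) also lets us replace a factor $C_n$ by $n$ differences.

\begin{lemma}
For every polynomial $f$,
\[
L_q(fC_n)=a^nq^{\binom n2}L_q(\Delta^nf).
\]
\end{lemma}

\begin{proof}
By linearity we may take $f=C_m$. Then
$L_q(\Delta^nC_m)=[n]!_q\,\delta_{m,n}$ by (2.4), and the claim is (3.1).
\end{proof}

By (3.1), expanding $C_{n_1}C_{n_2}$ in the basis $\{C_n\}$ amounts to finding
$L_q(C_{n_1}C_{n_2}C_{n_3})$. We state the answer exactly as it appears in
\cite[Theorem 3]{6}.

\begin{theorem}[de M\'edicis, Stanton and White]
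If $n_3\ge n_1\ge n_2\ge0$, then
\[
\begin{aligned}
L_q(C_{n_1}C_{n_2}C_{n_3})
={}&\sum_{l=0}^{n_1+n_2-n_3}\sum_{j=0}^{l}a^{n_3+l}q^K(q-1)^{l-j}
\frac{[n_1-j]!_q}{[n_1-l]!_q}\qb{n_2}{l-j}[n_3]!_q\qb{n_1}{j}\\
&\times\qb{n_2-l+j}{n_3-n_1+j}
\frac{[j]!_q[n_1-j]!_q}{[n_3-n_2+l]!_q}\qb{n_1+n_2-n_3-l}{j},
\end{aligned}
\tag{3.3}
\]
where
\[
\begin{aligned}
K={}&\binom{l-j}2+\binom{n_1}2+j(-n_3-j+1)+\binom j2+\binom{n_2-l+j}2\\
&+(n_3-n_1+j)(n_3-n_2+l)+j(n_3-n_2+l).
\end{aligned}
\]
\end{theorem}

At $q=1$ only the terms with $j=l$ remain, and (3.3) is the classical single sum
for the Charlier polynomials.

\section{Two polynomials and the generating function}

The following lemma is the heart of the proof. Let
\[
w_r(t)=\prod_{i=0}^{r-1}(1+q^it)(1+bq^it).
\]

\begin{lemma}
For all $m,n\ge0$,
\[
L_q\bigl(C_mC_n\,G(t)\bigr)=\sum_{r=0}^{\min(m,n)}\qb mr\qb nr[r]!_q\,
a^{m+n-r}q^{\binom m2+\binom n2-\binom r2}\,t^{m+n-2r}\,w_r(t). \tag{4.1}
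\]
\end{lemma}

\begin{proof}
Put $T_r=w_r(t)\,(\Delta^rC_m)\,G(q^rt)$, so that $T_0=C_mG(t)$. The product
rule (2.2) and Lemma 1, with $q^rt$ in place of $t$, give
\[
\Delta T_r=q^rt\,T_r+T_{r+1}.
\]
Since $\qb{n+1}{r}=q^r\qb nr+\qb n{r-1}$, induction on $n$ yields
$\Delta^nT_0=\sum_r\qb nr t^{n-r}T_r$. Hence, by Lemma 2,
\[
L_q\bigl(C_mC_n\,G(t)\bigr)
=a^nq^{\binom n2}\sum_{r=0}^n\qb nr t^{n-r}L_q(T_r).
\]
By (2.4), $T_r=0$ for $r>m$. For $r\le m$, (2.4) and (3.2) give
\[
L_q(T_r)=w_r(t)\,\qb mr[r]!_q\;a^{m-r}q^{\binom{m-r}2}(q^rt)^{m-r}.
\]
As $\binom{m-r}2+r(m-r)=\binom m2-\binom r2$, this proves (4.1).
\end{proof}

\section{Evaluation of $L_q(C_{n_1}C_{n_2}C_{n_3})$}

Take $m=n_1$ and $n=n_3$ in (4.1), and expand $w_r(t)$ by two uses of the finite
$q$-binomial theorem \cite[Chapter 1]{7},
\[
\prod_{i=0}^{r-1}(1+q^iz)=\sum_{u=0}^r\qb ru q^{\binom u2}z^u.
\]
The coefficient of $t^{n_2}/[n_2]!_q$ is, for arbitrary $n_1,n_2,n_3\ge0$,
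\[
L_q(C_{n_1}C_{n_2}C_{n_3})=[n_2]!_q\sum_{r,u,v}
\qb{n_1}r\qb{n_3}r[r]!_q\qb ru\qb rv\,a^{n_1+n_3-r}\,b^u\,q^M. \tag{5.1}
\]
Here the sum is over $0\le u,v\le r\le\min(n_1,n_3)$ with
$n_1+n_3-2r+u+v=n_2$, and
\[
M=\binom{n_1}2+\binom{n_3}2-\binom r2+\binom u2+\binom v2.
\]
This is already Theorem 3, with different names for the indices.

\begin{proof}[Proof of Theorem 3]
Put $N=n_1+n_2-n_3$, and in (5.1) let
\[
j=n_1-r,\qquad l=j+u,\qquad d=n_3-r=n_3-n_1+j.
\]
The linear constraint becomes $n_2=j+d+u+v$, and
\[
v=N-l-j,\qquad r-u=n_1-l,\qquad r-v=n_3-n_2+l.
\]
The conditions $r\le n_1$, $u\ge0$ and $v\ge0$ say that $0\le j\le l\le N-j$.
They imply the other conditions $r\le n_3$, $u\le r$ and $v\le r$, because
$l\le N\le n_2\le n_1\le n_3$. The terms of (3.3) with $l>N-j$ vanish by their
last factor. So the two sums have the same range, which is empty if $N<0$.

Now compare corresponding terms. First,
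$a^{n_1+n_3-r}b^u=a^{n_3+l}(q-1)^{l-j}$. Next, the factorials and binomial
coefficients in (3.3) are
\[
\frac{[r]!_q}{[r-u]!_q}\qb{n_2}{u}[n_3]!_q\qb{n_1}{j}\qb{j+d+v}{d}
\frac{[j]!_q[r]!_q}{[r-v]!_q}\qb{j+v}{j}.
\]
This product and the corresponding one in (5.1) both cancel down to
\[
\frac{[n_1]!_q\,[n_2]!_q\,[n_3]!_q\,[r]!_q}
{[j]!_q\,[d]!_q\,[u]!_q\,[v]!_q\,[r-u]!_q\,[r-v]!_q}.
\]
Finally, using $n_3=d+r$ and
$\binom{j+d+v}2=\binom j2+\binom d2+\binom v2+jd+(j+d)v$, we have
\begin{align*}
K&=\binom u2+\binom{n_1}2-j(d+r)-\binom j2+\binom{j+d+v}2+(j+d)(r-v)\\
&=\binom{n_1}2+\binom u2+\binom v2+\binom d2+dr=M.\qedhere
\end{align*}
\end{proof}

For example, if $(n_1,n_2,n_3)=(2,1,2)$, then $r=2$ and $u+v=1$, so (5.1) equals
$q(1+q)^2a^2(1+b)$. This agrees with the value computed in \cite[\S4]{6}.

The form (5.1) also explains the three corollaries of \cite{6}. The next
statement contains Corollaries 7 and 9 of that paper.

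\begin{corollary}
For all $n_1,\dots,n_k\ge0$, we have
$L_q(C_{n_1}\cdots C_{n_k})=a^{n_1}P(a,b,q)$ for some polynomial $P$ with
nonnegative integer coefficients. In particular, the coefficient of $a^{n_1}$
has nonnegative coefficients as a polynomial in $q$, and
$L_q(C_{n_1}\cdots C_{n_k})$ has nonnegative coefficients as a polynomial in $a$
and $q-1$.
\end{corollary}

\begin{proof}
Dividing (5.1) by $L_q(C_{n_3}^2)$ shows that the coefficient of $C_{n_3}$ in
$C_{n_1}C_{n_2}$ is
\[
\sum_{r,u,v}\frac{[n_2]!_q}{[n_3-r]!_q}\qb{n_1}r\qb ru\qb rv\,
a^{n_1-r}\,b^u\,q^{M-\binom{n_3}2}.
\]
This lies in $\mathbb N[a,b,q]$, since $r\le n_1$ and $n_3-r\le n_2$ in every
term. By iteration, so does the coefficient of $C_{n_1}$ in
$C_{n_2}\cdots C_{n_k}$. Now apply (3.1), and recall that $b=a(q-1)$.
\end{proof}

The last statement is Corollary 8 of \cite{6}. Here it holds term by term.

\begin{corollary}
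Let $n_3\ge n_1\ge n_2$ and $0\le2l\le N=n_1+n_2-n_3$. In
$L_q(C_{n_1}C_{n_2}C_{n_3})$, the coefficients of $a^{n_1+n_2-l}$ and
$a^{n_3+l}$ are in the ratio $(q-1)^{N-2l}:1$.
\end{corollary}

\begin{proof}
Exchange $u$ and $v$ in (5.1). This replaces $l=j+u$ by $N-l=j+v$, and multiplies
the term by $b^{v-u}=b^{N-2l}$.
\end{proof}

\end{document}
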